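\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newenvironment{pf}{\par\noindent\textit{Proof.} }{\hfill$\square$\par\medskip}

\begin{document}

\title{Selection Rules for High-order Rogue Wave Solutions of the Coupled Nonlinear Schr\"odinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which rogue wave patterns can coexist in a component of the focusing $n$-component nonlinear Schr\"odinger equations, for every $n$ and for solutions of every order. The tool is a sharp sum rule for the roots that enter the generalized Darboux transformation. For two components it shows that an anti-eye-shaped rogue wave never coexists with a four-petaled one in the same component, which answers a question of Zhao, Guo and Ling. Exactly six pattern combinations occur on non-degenerate two-component backgrounds. For $n$ components we find all possible numbers of eye-shaped, four-petaled and anti-eye-shaped waves among the $n$ fundamental rogue waves of each component. We also obtain optimal lower bounds, valid on every background, for the height and the total intensity of the strongest fundamental rogue wave.
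\end{abstract}

\maketitle

\section{Introduction}

A rogue wave (RW) of the scalar nonlinear Schr\"odinger equation is built from a single pattern, the eye-shaped one. Coupled equations are richer in two respects. First, they also admit anti-eye-shaped (dark) and four-petaled patterns \cite{Bludov,ZhaoLiu}. Second, one background carries several fundamental RWs, and these can be superposed. Zhao, Guo and Ling \cite{ZGL} removed the constraint on the background imposed in \cite{LGZ} and obtained such superpositions at every order for two components; see also \cite{ChenM,Liu}. Ling and Zhao extended the construction to $n$ components \cite{LZ}, and the patterns were related to modulational instability in \cite{LZYG,LZ}. The positions at which a high-order solution separates into fundamental RWs are now described by roots of special polynomials \cite{YY,LinLing}, most recently also for superpositions of two different patterns \cite{DLL}.

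These results give the pattern of a RW once the corresponding root of an algebraic equation of degree $2n$ is known. They do not say which patterns can occur together. In \cite{ZGL} four combinations were found for two components. All of them contain an eye-shaped wave, and it was asked whether an anti-eye-shaped wave can coexist with a four-petaled one in a component. Phase diagrams have since been drawn for two components \cite{QLZ}. We know of no proof covering all two-component backgrounds, and of no general selection rule for more components.

In this paper we prove a sum rule that all the roots must satisfy (Theorem~\ref{thm:sum}). It holds for every $n$ and does not require solving the algebraic equation. From it we derive optimal lower bounds for the strongest RW (Theorem~\ref{thm:height}), the complete list of combinations for two components (Theorem~\ref{thm:two}), and the complete list of pattern counts in each component for any $n$ (Theorem~\ref{thm:count}). The solution formula is taken from \cite{ZGL,LZ}. The proof of the sum rule uses three classical tools: Heins' theorem on Blaschke products \cite{Heins}, the comparison of conformal metrics due to Ahlfors and Nehari \cite{Ahlfors,Nehari47} (see the survey \cite{KR}), and the link between the Schwarzian derivative and Sturm theory \cite{Nehari49}. The bound on a single angle that follows from the sum rule is a hyperbolic counterpart of the Rolle theorem for polynomials of Sendov and Sendov \cite{Sendov}.

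\section{Generalized Darboux transformation and the sum rule}

We study the focusing system
\begin{equation}\label{cnls}
 iq_{j,t}+\tfrac12 q_{j,xx}+\Big(\sum_{l=1}^n|q_l|^2\Big)q_j=0,\qquad j=1,\dots,n,
\end{equation}
on the background
\begin{equation}\label{seed}
 q_j[0]=a_je^{\theta_j},\quad \theta_j=i\big[b_jx+(|a|^2-\tfrac12b_j^2)t\big],\qquad a_j>0,\quad b_1>\dots>b_n,
\end{equation}
where $|a|^2=\sum a_j^2$. Components with equal wave numbers can be merged by a constant unitary rotation, so we take the $b_j$ distinct. The Lax pair of \cite{ZGL}, written for $n$ components, has the solution
\[
 \Phi(z)=e^{\omega(z)}\Big(1,\frac{q_1[0]}{z+b_1},\dots,\frac{q_n[0]}{z+b_n}\Big)^T,\qquad \omega(z)=i\big(zx+\tfrac12z^2t\big),
\]
at the spectral parameter $\lambda=f(z)/2$, where
\begin{equation}\label{f}
 f(z)=z-\sum_{j=1}^n\frac{a_j^2}{z+b_j},\qquad
 f'(z)=1+\sum_{j=1}^n\frac{a_j^2}{(z+b_j)^2}
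 =\frac{\prod_{k=1}^n(z-\chi_k)(z-\bar\chi_k)}{\prod_{j=1}^n(z+b_j)^2}.
\end{equation}
Since $f'$ has no real zero, we may take $\chi_k=p_k+ir_k$ with $r_k>0$. We call $\chi_1,\dots,\chi_n$ the \emph{roots} of the background. The background is \emph{non-degenerate} if they are distinct, and \emph{fully degenerate} if they all coincide.

We recall the RW formula of \cite{ZGL,LZ} for a non-degenerate background. Define $\chi_k(\epsilon)=\chi_k+\epsilon+O(\epsilon^2)$ by $f(\chi_k(\epsilon))=f(\chi_k)+\frac12f''(\chi_k)\epsilon^2$. Choose orders $N_k\ge0$ and odd polynomials $\alpha_k(\epsilon)$. For $1\le l\le N_k$ let
\[
 \ell_{k,l}(G)=\text{the coefficient of $\epsilon^{2l-1}$ in }e^{\alpha_k(\epsilon)}G(\chi_k(\epsilon)),
\]
and let $\bar\ell_{k,l}$ be the same functional with the coefficients of $\alpha_k(\epsilon)$ and $\chi_k(\epsilon)$ conjugated. The generalized Darboux transformation built on the odd parts of $e^{\alpha_k(\epsilon)}\Phi(\chi_k(\epsilon))$ gives the solution
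\begin{equation}\label{NRW}
 q_j=q_j[0]\,\frac{\tau_j}{\tau_0},\qquad \tau_j=\det\big(\ell_{k,l}\,\bar\ell_{k',l'}K_j\big),\qquad
 K_0=\frac{e^{\omega(z)-\omega(z')}}{z-z'},\quad K_j=\frac{z'+b_j}{z+b_j}K_0 .
\end{equation}
Here $\ell$ acts on $z$ and $\bar\ell$ on $z'$. Since $iK_0=\int_x^\infty e^{\omega(z)-\omega(z')}dx$, the denominator $\tau_0$ is a constant multiple of the Gram determinant of the linearly independent functions $\ell_{k,l}(e^\omega)$. Hence it never vanishes.

As recalled in Sec.~III, the pattern produced by $\chi_k$ in the component $q_j$ depends only on the angle
\[
 \varphi_{jk}=\arg(\chi_k+b_j)\in(0,\pi).
\]
We now derive the constraints on these angles. In the rest of this section the background may be degenerate, and roots are counted with multiplicity. The first step allows us to delete roots.

\begin{lem}\label{lem:heins}
Any $m$ points of the upper half-plane, with repetitions allowed, are the roots of an $m$-component background.
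\end{lem}
\begin{pf}
By Theorem 29.1 of \cite{Heins} (see also \cite{SW}), any $m$ points of the unit disk, counted with multiplicity, are the critical points in the disk of a Blaschke product of degree $m+1$. Transfer this map to the upper half-plane, and compose it with an automorphism so that it equals $z+O(1/z)$ at infinity. A real rational self-map of the half-plane has only simple real poles with negative residues. It therefore has the form \eqref{f}.
\end{pf}

In the fully degenerate case, studied in \cite{LGZ,ZLY}, $f$ is a M\"obius transform of $[(z-\chi_1)/(z-\bar\chi_1)]^{n+1}$. Its poles are the points where this power equals $1$, so
\begin{equation}\label{full}
 \varphi_{jk}=\frac{j\pi}{n+1}.
\end{equation}

Write $z=\xi+i\eta$. On the real axis define
\[
 \psi(\xi)=\frac{\prod_j(\xi+b_j)}{\prod_k|\xi-\chi_k|},\qquad
 U=\frac{f'''}{2f'}-\frac34\Big(\frac{f''}{f'}\Big)^2,\qquad
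 w_k(\xi)=\frac{r_k}{|\xi-\chi_k|^2}.
\]
The function $U$ is half the Schwarzian derivative of $f$, and it is smooth on the real axis. From $\psi^2=1/f'$ we get
\begin{equation}\label{sturm}
 \psi''+U\psi=0;\qquad |\psi|\to1,\quad\psi'=O(|\xi|^{-3}),\quad \xi^4U\to3|a|^2\quad(|\xi|\to\infty).
\end{equation}
The zeros of $\psi$ are the poles $-b_1<\dots<-b_n$ of $f$, and
\begin{equation}\label{angle}
 \varphi_{jk}=\int_{-\infty}^{-b_j}w_k\,d\xi .
\end{equation}
For $A\subset\{1,\dots,n\}$, a subscript $A$ refers to a background whose roots are the $\chi_k$ with $k\in A$. For empty $A$ we put $f_A(z)=z$.

\begin{lem}\label{lem:U}
For every $A$, on the real axis,
\begin{equation}\label{Ubound}
 U_A+3\sum_{k\notin A}w_k^2\;\le\; U\;\le\; 2\sum_{k=1}^nw_k^2+\Big(\sum_{k=1}^nw_k\Big)^2 .
\end{equation}
The upper bound is an equality for fully degenerate backgrounds.
\end{lem}
\begin{pf}
For $\eta>0$ and real $d>1$ put
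\[
 v=\log\frac{\operatorname{Im}f}{\eta|f'|},\qquad g_k=\log\Big|\frac{z-\bar\chi_k}{z-\chi_k}\Big|,\qquad V_{k,d}=\log\frac{\sinh (dg_k)}{d\sinh g_k}\ge0 .
\]
We have $\operatorname{Im}f/\eta=1+\sum a_j^2/|z+b_j|^2\ge|f'|$, so $v\ge0$. After multiplication by $\prod|z+b_j|^2$, the left side of this inequality is a positive polynomial in $\xi,\eta$ and the right side is $\prod|z-\chi_k||z-\bar\chi_k|$. Hence $v$ tends to $0$ at every real point and at infinity, and $v-\sum g_k$ is bounded. Likewise $V_{k,d}$ has zero boundary values and $V_{k,d}-(d-1)g_k$ is bounded.

Using $\Delta\log\operatorname{Im}f=-|f'|^2/(\operatorname{Im}f)^2$ and $|\nabla g_k|=\sinh g_k/\eta$, we find that away from the roots $v$ and $V_{k,d}$ satisfy the same equation,
\[
 \eta^2\Delta v=h(v),\qquad h(v)=1-e^{-2v}.
\]
Taylor expansion at a real point that is not a pole gives
\begin{equation}\label{taylor}
 v=\tfrac23\eta^2U(\xi)+o(\eta^2),\qquad V_{k,d}=\tfrac23\eta^2(d^2-1)w_k(\xi)^2+o(\eta^2).
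\end{equation}

We use the following comparison principle. Suppose that $v_-$ and $v_+$ have zero boundary values and bounded difference, and that $\eta^2\Delta v_-\ge h(v_-)$ and $\eta^2\Delta v_+\le h(v_+)$ away from the roots. Then $v_-\le v_+$. Otherwise, for small $\varepsilon>0$, the function $v_--v_+-\varepsilon\sum g_k$ would have a positive interior maximum away from the roots. At that point $v_->v_+$, so its Laplacian would be positive, which is impossible.

The function $h$ is subadditive on $[0,\infty)$. We may therefore take $v_-=v_A+\sum_{k\notin A}V_{k,2}$ and $v_+=v$. With \eqref{taylor} and continuity, this gives the lower bound.

Next let $\mu_k>0$, $\sum\mu_k=1$ and $d_k=1+1/\mu_k$. Since $h$ is concave and $\mu_k(d_k-1)=1$, we may take $v_-=v$ and $v_+=\sum\mu_kV_{k,d_k}$. Thus
\[
 U\le\sum\mu_k(d_k^2-1)w_k^2=\sum(2+1/\mu_k)w_k^2 .
\]
At a given point $\xi$, the choice $\mu_k=w_k(\xi)/\sum_lw_l(\xi)$ gives the upper bound. For a fully degenerate background, comparison in both directions gives $v=V_{1,n+1}$, so $U=n(n+2)w_1^2$.
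\end{pf}

The lower bound controls how the poles move when roots are deleted.

\begin{lem}\label{lem:interlace}
Let $A$ be a nonempty proper subset. The poles of $f_A$ cut the real axis into $|A|+1$ open intervals, and each of them contains a pole of $f$.
\end{lem}
\begin{pf}
Suppose that one interval contains none. Change signs so that $\psi,\psi_A>0$ on it. Then $W=\psi\psi_A'-\psi'\psi_A$ satisfies $W'=(U-U_A)\psi\psi_A>0$ there. But $W\ge0$ at the left end and $W\le0$ at the right end; at an infinite end $W=0$ by \eqref{sturm}. This is a contradiction.
\end{pf}

The upper bound keeps neighboring poles apart.

\begin{lem}\label{lem:gap}
Let $I=(\xi_0,\xi_1)$ be either $(-\infty,-b_1)$ or an interval between consecutive poles of $f$. Put $\vartheta_k=\int_Iw_k\,d\xi\in(0,\pi)$. Then
\[
 \sum_{k=1}^n\frac{\vartheta_k}{\pi-\vartheta_k}\ge1,
\]
with equality exactly when the background is fully degenerate.
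\end{lem}
\begin{pf}
Put $\mu_k=\vartheta_k/(\pi-\vartheta_k)$ and $d_k=\pi/\vartheta_k=1+1/\mu_k$. The function
\[
 y_k=w_k^{-1/2}\sin\Big(d_k\int_{\xi_0}^\xi w_k\Big)
\]
is positive on $I$. Since $(w_k^{-1/2})''=w_k^{3/2}$, it solves $y_k''+(d_k^2-1)w_k^2y_k=0$. Therefore
\[
 \psi'^2-(d_k^2-1)w_k^2\psi^2=\Big(\psi'-\frac{y_k'}{y_k}\psi\Big)^2+\Big(\frac{y_k'}{y_k}\psi^2\Big)' .
\]
At a finite end of $I$, $y_k'/y_k$ has a simple pole and $\psi^2$ has a double zero. At $-\infty$, $y_k'/y_k=O(1/|\xi|)$. The boundary terms thus vanish on integration, and
\begin{equation}\label{hardy}
 (d_k^2-1)\int_Iw_k^2\psi^2\le\int_I\psi'^2 .
\end{equation}

Suppose that $S=\sum\mu_k\le1$. The Cauchy--Schwarz inequality gives $(\sum w_k)^2\le S\sum w_k^2/\mu_k\le\sum w_k^2/\mu_k$. By \eqref{sturm}, \eqref{Ubound} and \eqref{hardy},
\[
 0<\int_I\psi'^2=\int_IU\psi^2\le\sum_k\mu_k(d_k^2-1)\int_Iw_k^2\psi^2\le S\int_I\psi'^2<\infty .
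\]
Hence $S=1$, and equality holds in the Cauchy--Schwarz inequality throughout $I$. The rational functions $w_k$ are then proportional, so all roots coincide. Conversely, if they coincide, then $\vartheta_k=\pi/(n+1)$ by \eqref{full}, and $S=1$.
\end{pf}

\begin{thm}[Sum rule]\label{thm:sum}
For every background \eqref{seed}, every component $j$ and every nonempty $A\subset\{1,\dots,n\}$,
\begin{equation}\label{rule}
 \sum_{k\in A}\frac{\varphi_{jk}}{\pi-\varphi_{jk}}\ge|A|+j-n,\qquad
 \sum_{k\in A}\frac{\pi-\varphi_{jk}}{\varphi_{jk}}\ge|A|+1-j .
\end{equation}
Equality holds in the first (second) inequality exactly when the background is fully degenerate, $|A|=n$, and $j=1$ (respectively $j=n$).
\end{thm}
\begin{pf}
Let $\nu=|A|+j-n$. If $\nu\le0$, the first inequality is strict and trivial, so assume $\nu\ge1$. Let $\xi_1<\dots<\xi_{|A|}$ be the poles of $f_A$. If $|A|=n$ we take $f_A=f$, and then $\xi_\nu=-b_j$. Otherwise Lemma~\ref{lem:interlace} places at least $|A|-\nu+1=n-j+1$ poles of $f$ to the right of $\xi_\nu$, so $\xi_\nu<-b_j$.

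Apply Lemma~\ref{lem:gap} to $f_A$ on each of the $\nu$ intervals to the left of $\xi_\nu$, and add the results. The function $\vartheta/(\pi-\vartheta)$ is strictly increasing and strictly superadditive, so \eqref{angle} gives the first inequality. Equality requires $\xi_\nu=-b_j$, $\nu=1$ and equality in Lemma~\ref{lem:gap}. These are the stated conditions, and by \eqref{full} they suffice.

The reflection $(a_j,b_j)\to(a_{n+1-j},-b_{n+1-j})$ sends $\chi_k$ to $-\bar\chi_k$. It reverses the order of the components and replaces each angle by its supplement, which gives the second inequality.
\end{pf}

\section{Exact rogue wave solutions and their admissible patterns}

We first apply the sum rule to fundamental RWs. We then show that these decide the patterns of all high-order solutions, and finally list the possible superpositions.

\medskip
\textbf{a) Fundamental rogue waves and their heights}

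Take $N_k=1$ and all other orders zero. Up to a translation and constant phases, \eqref{NRW} becomes the $k$th fundamental RW $q_j=q_j[0]R_{jk}$, where
\begin{equation}\label{fund}
 R_{jk}=1+\frac{2i\operatorname{Re}[(\chi_k+b_j)Z]-1}{|\chi_k+b_j|^2\big(|Z|^2+\frac1{4r_k^2}\big)}
 =1-\frac{4\sin\varphi_{jk}\,(\sin\varphi_{jk}-iX)}{1+X^2+Y^2},
\end{equation}
$Z=x+\chi_kt$ and $X+iY=2r_ke^{i\varphi_{jk}}Z$. The same formula holds on degenerate backgrounds \cite{LZ}. Put $\gamma_{jk}=\min(\varphi_{jk},\pi-\varphi_{jk})$. Since $\cot^2\gamma_{jk}=(p_k+b_j)^2/r_k^2$, the criterion of \cite{ZGL} says that the pattern is
\begin{itemize}
 \item eye-shaped (E) if $\gamma_{jk}\ge\pi/3$, that is, $\cot^2\gamma_{jk}\le1/3$;
 \item four-petaled (F) if $\pi/6<\gamma_{jk}<\pi/3$;
 \item anti-eye-shaped, or dark (D), if $\gamma_{jk}\le\pi/6$, that is, $\cot^2\gamma_{jk}\ge3$.
\end{itemize}
With $\gamma=\gamma_{jk}$ and $s=1/(1+X^2+Y^2)\in(0,1]$, we have $|R_{jk}|^2\le1+8s\sin^2\gamma-16s^2\sin^2\gamma\cos^2\gamma$, with equality at $Y=0$. Maximizing over $s$ gives a height that increases with $\gamma$:
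\begin{equation}\label{height}
 \max_{x,t}|R_{jk}|=\begin{cases}\sec\gamma,&\gamma\le\pi/3,\\ 4\sin^2\gamma-1,&\gamma\ge\pi/3.\end{cases}
\end{equation}

The following construction will show that our bounds are optimal.

\begin{lem}\label{lem:add}
Fix a background, one of its components, and $\gamma\in(0,\pi/2)$. After rescaling the amplitudes, we can add one component whose wave number is, at our choice, the largest or the smallest. This can be done so that, in the fixed component, the old angles $\gamma_{jk}$ change arbitrarily little and the new one is arbitrarily close to $\gamma$.
\end{lem}
\begin{pf}
Multiply the old amplitudes by $\sec\gamma$, and add a component of amplitude $L\tan\gamma$ and wave number $\pm L$. As $L\to\infty$, the new function $f_L$ satisfies
\[
 f_L'(z)\to\sec^2\gamma\,f'(z),\qquad f_L'(Lz)\to1+\frac{\tan^2\gamma}{(z\pm1)^2},
\]
locally uniformly in the upper half-plane. By Hurwitz's theorem, $n$ roots tend to the old ones, and the last is $L(\mp1+i\tan\gamma)+o(L)$.
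\end{pf}

Starting from $n=1$, this produces non-degenerate backgrounds for every $n$. The discriminant of the numerator of $f'$ is therefore a nonzero polynomial in the $a_j,b_j$, so non-degenerate backgrounds are dense.

\begin{thm}\label{thm:height}
Let $n\ge2$ and $m_j=\max(j,n+1-j)$. The following hold on every background.

(i) For each $j$ there is a set $A$ with $|A|\le m_j$ and $\sum_{k\in A}\gamma_{jk}/(\pi-\gamma_{jk})\ge1$. The inequality is strict if the background is non-degenerate.

(ii) For each $j$, some fundamental RW satisfies
\[
 \max_{x,t}|q_j|\ge a_j\sec\frac{\pi}{m_j+1}.
\]

(iii) We have $3\sum r_k^2\le3|a|^2\le2\sum r_k^2+(\sum r_k)^2$, and some fundamental RW satisfies, at its center,
\[
 \sum_j|q_j|^2\ge\Big(1+\frac{24}{n(n+2)}\Big)|a|^2 .
\]
The constants in the two displayed bounds are optimal for all $n$ and $j$.
\end{thm}
\begin{pf}
(i) Either at least $n+1-j$ of the angles $\varphi_{jk}$ are at most $\pi/2$, or at least $j$ of them exceed $\pi/2$. In the first case apply the first inequality of \eqref{rule} to $n+1-j$ such angles. In the second case apply the second inequality to $j$ such angles.

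(ii) By (i), some $\gamma_{jk}\ge\pi/(m_j+1)$, and \eqref{height} applies. For optimality we may assume, by reflection, that $m_j=n+1-j$. In the first component of a fully degenerate background with $m_j$ components, all angles equal $\pi/(m_j+1)$. Use Lemma~\ref{lem:add} to add $j-1$ components with larger wave numbers and small $\gamma$. Then $\max_k\gamma_{jk}$ is arbitrarily close to $\pi/(m_j+1)$.

(iii) Multiply \eqref{Ubound}, with $A$ empty, by $\xi^4$ and let $\xi\to\infty$. This gives the first claim, and hence $\max r_k^2\ge3|a|^2/[n(n+2)]$. Equality holds here for fully degenerate backgrounds. At the center of the $k$th wave the total intensity is
\[
 \sum_ja_j^2(1-4\sin^2\varphi_{jk})^2=|a|^2-8r_k^2\operatorname{Re}\sum_j\frac{a_j^2}{(\chi_k+b_j)^2}=|a|^2+8r_k^2,
\]
which completes the proof.
\end{pf}

For $n=2$, part (ii) says that each component has a fundamental RW at least twice as high as its background, whatever the amplitudes and wave numbers.

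\medskip
\textbf{b) High-order rogue wave solutions}

We say that patterns \emph{coexist} if they belong to fundamental RWs of one background. The next proposition shows that this is the same as appearing together when a high-order solution separates. Part (i) is a splitting result of the kind obtained in \cite{YY,DLL}; we include a proof for $n$ components.

\begin{prop}\label{prop:split}
Fix a non-degenerate background and orders $N_1,\dots,N_n$.

(i) There is a family of solutions \eqref{NRW} that separates into $N_k(N_k+1)/2$ copies of the $k$th fundamental RW for every $k$, up to constant phases.

(ii) Suppose that a sequence of translates of solutions \eqref{NRW}, with arbitrary $\alpha_k$, converges locally uniformly to a fundamental RW on some plane wave. Then the limit is one of the $n$ waves \eqref{fund} of the given background, up to a translation and constant phases.
\end{prop}
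\begin{pf}
Give each column of \eqref{NRW} its own variable $z_s$ and each row its own variable $z'_s$. By Cauchy's determinant formula, $\tau_j=\pm\mathcal L\bar{\mathcal L}G_j$ with a sign independent of $j$. Here
\[
 G_0=\prod_{s,s'}\frac1{z_s-z'_{s'}},\qquad G_j=G_0\prod_s\frac{z'_s+b_j}{z_s+b_j},\qquad
 \mathcal LG=\Big(\bigotimes_{k,l}\ell_{k,l}\Big)\Big(\mathcal V\,e^{\sum_s\omega(z_s)}G\Big),
\]
and $\mathcal V$ is the Vandermonde product of the $z_s$. The base point of the expansion has $N_k$ of the $z_s$ equal to $\chi_k$, and $z'_s=\bar z_s$. There $G_j/G_0=e^{i\phi_j}$, where $\phi_j=-2\sum_kN_k\varphi_{jk}$.

(i) Take $\alpha_k=Lc_k\epsilon-\frac43L^3\epsilon^3$. Consider the point $(Lx_*+x,Lt_*+t)$, with $x,t$ bounded and $L\to\infty$. Write $\omega(\chi_k(\epsilon))+\alpha_k(\epsilon)=\sum_mT_m^{(k)}\epsilon^m$. Then
\[
 T_1^{(k)}=L\zeta_k+i(x+\chi_kt),\qquad \zeta_k=c_k+i(x_*+\chi_kt_*),\qquad T_3^{(k)}=-\tfrac43L^3+O(L),
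\]
and the other coefficients are $O(L)$. The even terms act by a triangular change of the functionals, so they may be dropped.

In the local coordinates, $\mathcal V$ is the product of the Vandermonde products of the $n$ groups of variables and of a factor $J$. This factor is symmetric in each group, and $J(0)\ne0$. For symmetric $G$, expand $JG$ in products of Schur polynomials $s_{\nu_k}$, one for each group. By the Jacobi--Trudi formula, such a product contributes $\prod_ks_{\delta_k/\nu_k}(T^{(k)})$ to $\mathcal LG$, up to a common sign, where $\delta_k=(N_k,\dots,2,1)$.

The polynomial $s_{\delta/\nu}(T)$ is homogeneous of degree $|\delta|-|\nu|$ when $T_m$ has weight $m$, and $s_{\delta/(1)}=\partial s_\delta/\partial T_1$. Moreover $P_k(\zeta)=s_{\delta_k}(\zeta,0,-\frac43,0,\dots)$ is a constant multiple of a Yablonskii--Vorob'ev polynomial \cite{KO}. It has degree $N_k(N_k+1)/2$, and all its zeros are simple \cite{FOU}. So $P_k(\zeta_k)=0$ at exactly that many points $(x_*,t_*)$. Choose the $c_k$ so that these sets of points are disjoint.

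If no $P_k(\zeta_k)$ vanishes, only the constant term of $JG$ contributes at leading order in $L$, and $\tau_j/\tau_0\to e^{i\phi_j}$. If $P_k(\zeta_k)=0$, the leading order consists of the constant term and the term linear in the $k$th group. Both carry the factor $P_k'(\zeta_k)\ne0$. After normalization,
\[
 \mathcal LG\to\big[i(x+\chi_kt)+C+\partial_{z_s}\big]G\quad\text{at the base point},
\]
where $z_s$ belongs to the $k$th group and $C$ is a constant. Since $\partial_{z_s}\partial_{z'_s}\log G_j=1/(4r_k^2)$ there,
\[
 \frac{\tau_j}{\tau_0}\to e^{i\phi_j}\,
 \frac{\big(iZ-\frac1{\chi_k+b_j}\big)\big(-i\bar Z+\frac1{\bar\chi_k+b_j}\big)+\frac1{4r_k^2}}{|Z|^2+\frac1{4r_k^2}},
\]
where $Z-(x+\chi_kt)$ is a constant independent of $j$. This is a translate of $e^{i\phi_j}R_{jk}$.

(ii) The ratios $\tau_j/\tau_0$ depend only on the spans of $\ell_{k,1},\dots,\ell_{k,N_k}$. Let the $k$th span range over all $N_k$-dimensional spaces of combinations of derivatives of order less than $2N_k$ at $\chi_k$. This family is compact and invariant under translations of $(x,t)$. The Gram argument shows that $\tau_0\ne0$ for all its members. Hence every limit of the ratios belongs to the family.

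For a given member, choose in each span a basis of functionals of distinct orders $o_1,\dots,o_{N_k}$. At fixed $t$, $\mathcal LG$ is an exponential times a polynomial in $x$. Only the value of $G$ at the base point contributes to the highest possible power. Its coefficient is a nonzero multiple of the product of the determinants $\det[1/(o_l-l'+1)!]_{l,l'}$, which do not vanish because the orders are distinct. Thus $\tau_j/\tau_0\to e^{i\phi_j}$ as $x\to\infty$. The limiting RW therefore has the same $a_j$ and $b_j$.
\end{pf}

\textbf{c) Superpositions for two components}

We label a fundamental RW by its patterns in $q_1$ and $q_2$. For instance, FE$+$ED means that one wave is four-petaled in $q_1$ and eye-shaped in $q_2$, while the other is eye-shaped in $q_1$ and dark in $q_2$.

\begin{thm}\label{thm:two}
Let $n=2$. On every background, at least one fundamental RW is eye-shaped in each given component. Hence an anti-eye-shaped RW and a four-petaled RW never coexist in one component. Up to exchanging the waves or the components, the combinations on non-degenerate backgrounds are exactly
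\[
 \mathrm{EE+FF},\quad\mathrm{FE+EF},\quad\mathrm{FE+ED},\quad\mathrm{DE+ED},\quad\mathrm{EE+EF},\quad\mathrm{EE+ED}.
\]
\end{thm}
\begin{pf}
Here $m_1=m_2=2$, so Theorem~\ref{thm:height}(i) gives $\max_k\gamma_{jk}\ge\pi/3$ for both $j$.

By the Galilean and scaling symmetries we may set $b_1=0$ and $b_2=-1$. Theorem~\ref{thm:sum} with $|A|=1$ gives $0<p_k<1$. Write $|\chi_k|^2=p_k+u_k$. Comparing coefficients in
\[
 z^2(z-1)^2+a_1^2(z-1)^2+a_2^2z^2=\prod_{k=1}^2\big(z^2-2p_kz+|\chi_k|^2\big)
\]
gives
\begin{equation}\label{param}
 p_1+p_2=1,\qquad u_1u_2=p_1p_2,\qquad r_k^2=p_1p_2+u_k .
\end{equation}
If $u_1,u_2$ were negative, then $r_k^2>0$ would give $u_1u_2<(p_1p_2)^2<p_1p_2$. So both are positive. Conversely, any positive $p_k,u_k$ satisfying \eqref{param} come from the background with $a_1=|\chi_1\chi_2|$ and $a_2=|(1-\chi_1)(1-\chi_2)|$.

The values of $\cot^2\gamma$ in the two components are $(p_1^2,p_2^2)/r_1^2$ for the first wave and $(p_2^2,p_1^2)/r_2^2$ for the second. For each wave their product is less than $1$. A wave that is dark in one component is therefore eye-shaped in the other.

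To exclude EE$+$EE, assume by symmetry that $p_1\ge1/2$. This combination requires $u_k\ge3p_1^2-p_1p_2\ge1/2$ for both $k$. Since $u_1u_2=p_1p_2\le1/4$, we get $p_k=u_k=1/2$, so the background is degenerate.

These restrictions leave the six stated combinations. Each occurs, as the following exact values show:
\[
\begin{array}{cc|cc|c}
 p_1&u_1&\cot^2\gamma,\ \text{wave 1}&\cot^2\gamma,\ \text{wave 2}&\text{combination}\\ \hline
 1/2&1&(1/5,\ 1/5)&(1/2,\ 1/2)&\mathrm{EE+FF}\\
 4/5&2/5&(8/7,\ 1/14)&(1/14,\ 8/7)&\mathrm{FE+EF}\\
 9/10&1&(81/109,\ 1/109)&(1/18,\ 9/2)&\mathrm{FE+ED}\\
 19/20&1/5&(361/99,\ 1/99)&(1/114,\ 19/6)&\mathrm{DE+ED}\\
 4/5&2&(8/27,\ 1/54)&(1/6,\ 8/3)&\mathrm{EE+EF}\\
 4/5&4&(2/13,\ 1/104)&(1/5,\ 16/5)&\mathrm{EE+ED}
\end{array}
\]
\end{pf}

The first four rows are the combinations described in \cite{ZGL}. By Proposition~\ref{prop:split}, the six combinations are exactly those available to solutions of any order $(N_1,N_2)$ with $N_1,N_2\ge1$.

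\medskip
\textbf{d) Superpositions for any number of components}

Let $n_E,n_F,n_D$ be the numbers of fundamental RWs that are eye-shaped, four-petaled and dark in the component $q_j$.

\begin{thm}\label{thm:count}
Let $n\ge2$, $1\le j\le n$ and $m_j=\max(j,n+1-j)$. A triple $(n_E,n_F,n_D)$ of nonnegative integers with sum $n$ occurs in $q_j$ on some non-degenerate background if and only if one of the following holds:
\begin{itemize}
 \item $n_E\ge1$;
 \item $n_E=0$, $n_F\ge2$ and $m_j\ge3$;
 \item $n_E=0$, $n_F=1$ and $m_j\ge4$;
 \item $n_E=n_F=0$ and $m_j\ge6$.
\end{itemize}
\end{thm}
\begin{pf}
\emph{Necessity.} Let $n_E=0$. By Theorem~\ref{thm:height}(i), some set of at most $m_j$ waves has $\sum\gamma/(\pi-\gamma)>1$. A four-petaled wave contributes less than $1/2$, and a dark wave at most $1/5$. So the set has at least three members. It has at least four if $n_F=1$, and at least six if $n_F=0$.

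\emph{Sufficiency.} We first realize each of the triples
\begin{equation}\label{seeds}
 (1,0,0),\quad(0,3,0),\quad(0,0,6),\quad(0,2,1),\quad(0,1,3)
\end{equation}
in the first component of a possibly degenerate background, with no angle equal to $\pi/6$ or $\pi/3$. By \eqref{full}, the fully degenerate backgrounds with $1$, $3$ and $6$ components have angles $\pi/2$, $\pi/4$ and $\pi/7$. They give the first three triples.

For the other two, take $\beta>1$ and the components
\[
 (a^2,b)=(1,0),\quad(2\kappa/\beta,-1/\beta),\quad(4\kappa',-1),\quad(2\kappa\beta,-\beta),
\]
omitting the third when $\kappa'=0$. With $\rho=(z+1/z)/2$ and $c=(\beta+1/\beta)/2$,
\begin{equation}\label{sym}
 \tfrac12zf'(z)=\rho+\kappa\,\frac{c\rho-1}{(\rho-c)^2}+\frac{\kappa'}{\rho-1}.
\end{equation}
A zero $\rho_k\in(0,1)$ gives a root on the unit circle with $\cos\gamma_{1k}=\rho_k$. The pattern is four-petaled for $1/2<\rho_k<\sqrt3/2$ and dark for $\rho_k>\sqrt3/2$.

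By partial fractions, $\prod_{k=1}^3(\rho-\rho_k)/(\rho-c)^2$ has the form \eqref{sym} with $\kappa'=0$ if
\[
 \sum\rho_k=2c,\qquad\sum\frac1{c-\rho_k}=\frac c{c^2-1}.
\]
Take $\rho_1=\rho_2=3/5$ and $\rho_3=2c-6/5$. The two sides of the second equation are $475/44<650/51$ at $c=26/25$, and $100/9>420/41$ at $c=21/20$. So there is a solution with $22/25<\rho_3<9/10$. This gives $(0,2,1)$.

Similarly, $\prod_{k=1}^4(\rho-\rho_k)/[(\rho-1)(\rho-c)^2]$ has the form \eqref{sym} if
\[
 \sum\rho_k=2c+1,\qquad\sum\frac1{c-\rho_k}=\frac{2c+1}{c^2-1}.
\]
Take $\rho_1=\rho_2=\rho_3=7/8$ and $\rho_4=2c-13/8$. The two sides are $160/9<800/33$ at $c=17/16$, and $14>208/17$ at $c=9/8$. So there is a solution with $1/2<\rho_4<5/8$. This gives $(0,1,3)$. In both constructions the squared amplitudes are positive, because $\rho_k<1<c$.

Now take any triple allowed by the theorem, and assume by reflection that $m_j=n+1-j$. The triple is, entry by entry, at least as large as one of the triples \eqref{seeds} whose sum $m$ is at most $m_j$. Start from the corresponding background. By Lemma~\ref{lem:add}, add $j-1$ components with larger wave numbers and $m_j-m$ with smaller ones. Choose each new angle in the interior of the range of a pattern that is still needed. The distinguished component is now the $j$th, and it has the required triple. A small perturbation makes the background non-degenerate without changing any of these patterns.
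\end{pf}

Thus, for $n\ge2$, an eye-shaped RW is unavoidable only for two components and in the middle component of three. Dark and four-petaled RWs can coexist in a component exactly when $n\ge3$. On non-degenerate backgrounds, a component in which all fundamental RWs are dark first appears at $n=6$, and it then has the largest or the smallest wave number. By Proposition~\ref{prop:split}, every allowed triple is displayed by separated RWs of a single solution, for any orders $N_k\ge1$.

\section{Conclusion}

We have proved a sharp sum rule for the roots that generate the RWs of the focusing $n$-component nonlinear Schr\"odinger equations. For two components it excludes the coexistence of anti-eye-shaped and four-petaled RWs in a component, and leads to exactly six combinations on non-degenerate backgrounds. For any $n$ it determines all pattern counts in each component, and it gives optimal lower bounds for the height and total intensity of the strongest fundamental RW. The selection rules apply to high-order solutions of every order. For $n\ge3$ we have treated one component at a time; the joint list of patterns over all components remains to be found.

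\end{document}
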